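# Sharper bounds on the number of tropically planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr T(g)$ be the number of graphs of genus $g$ that are skeletons of smooth tropical plane curves. We prove that $(4+\varepsilon)^g\le \mathscr T(g)\le 5.9^g$ for some $\varepsilon>0$ and all large $g$. The previous bases were $2.47$ and $12.70$. We also lower the upper bound for the number of unimodular triangulations of an $m\times n$ rectangle from $6.854^{mn}$ to $5.8944^{mn}$.

## 1. Introduction

Throughout, polygons are convex with vertices in $\mathbb Z^2$, and triangulations are unimodular. A triangulation is *regular* if it has a *lifting function*, that is, a convex function whose maximal domains of linearity are the triangles.

The *skeleton* of a triangulation is obtained from its dual graph by repeatedly deleting vertices of degree 1 and then suppressing vertices of degree 2. Its genus $g\ge2$ is the number of interior lattice points of the polygon. A graph is *tropically planar* if it is the skeleton of a regular triangulation, or equivalently of a smooth tropical plane curve. We write $\mathscr T(g)$ for the number of such graphs of genus $g$, up to isomorphism.

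**Previous results.** Coles, Dutta, Jiang, Morrison and Scharf [3] proved
$$\mathscr T(g)=\Omega(\gamma^g),\quad \gamma\approx2.47,\qquad\text{and}\qquad \mathscr T(g)\le 2^{11g/3+O(\sqrt g)},\quad 2^{11/3}\approx 12.70 .$$
They asked for this gap to be narrowed. We know of no later improvement of either bound. Subsequent work such as [6] concerns forbidden patterns and small genus.

A related quantity is the number $f(m,n)$ of triangulations of an $m\times n$ rectangle, with growth constant $\lambda=\lim f(n,n)^{1/n^2}$ (Kaibel and Ziegler [7]). Anclin [1] proved $\lambda\le8$. The best known upper bound is $\lambda\le\big(\frac{1+\sqrt5}2\big)^4\approx6.854$, due to Matoušek, Valtr and Welzl (announced in [11]; see [8, 9]). The best known lower bound is $\lambda\ge4.3409$, due to Orevkov [9].

**New results.** Put $\Lambda=5.8944$.

**Theorem A.** *There is $\varepsilon>0$ such that, for all sufficiently large $g$,*
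$$(4+\varepsilon)^g\ \le\ \mathscr T(g)\ \le\ \Lambda^g\,e^{O(\sqrt g\log g)} .$$
*In particular $\mathscr T(g)=O(5.9^g)$. The upper bound also holds if skeletons of non-regular triangulations are included.*

**Theorem B.** *A polygon with $N$ lattice points has at most $\Lambda^N$ triangulations. Moreover $f(m,n)\le\Lambda^{mn}$, so $\lambda\le5.8944$.*

Neither bound in Theorem A follows from a count of triangulations alone. A thin polygon of genus $g$ can have $2g$ or more lattice points, and different triangulations can have isomorphic skeletons. Our $\varepsilon$ is very small and we do not compute it.

Like Anclin, we obtain upper bounds by sweeping across the triangulation. There are two new ingredients. First, we reveal each triangle at its *middle* vertex, which reduces the count to an inequality at a single vertex. Second, we weight the vertices so that a half-turn of the triangulation inverts every weight.

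## 2. The sweep

Write $[u,v]=\det(u,v)$ and $e=(1,0)$. The *height* of a vector is its second coordinate. Order $\mathbb Z^2$ by height, breaking ties by the first coordinate. The *positive* vectors are then those with argument in $[0,\pi)$.

Let $r,l$ be primitive positive vectors with $[r,l]\ge0$. A nonzero lattice vector of $\operatorname{cone}(r,l)$ is *irreducible* if it is not the sum of two such vectors. It is classical (the Hirzebruch–Jung resolution) that there are finitely many irreducible vectors, that they run counterclockwise from $r$ to $l$, and that consecutive ones have determinant 1. Let $\sigma(r,l)$ be their number minus 2. Thus
$$\sigma=-1\ \text{ if }[r,l]=0,\qquad \sigma=0\ \text{ if }[r,l]=1,\qquad \sigma\ge1\ \text{ if }[r,l]\ge2 .$$

Fix a polygon $\Delta$ and a triangulation $T$. The *edge vectors* at a vertex $p$ are the vectors from $p$ to its neighbours. Let $r_p$ and $l_p$ be the first and last positive ones in counterclockwise order, and put $\sigma_p=\sigma(r_p,l_p)$. The largest vertex has no positive edge vector, and for it we put $\sigma_p=-1$.

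A *wedge* is a triple $(p;u,v)$ in which $u,v$ are positive edge vectors at $p$ with $[u,v]=1$. Its *apex* is $p$, and its *ends* are $p+u$ and $p+v$. It is a *leaf* if these three points form a triangle of $T$.

**Lemma 1.** *The wedges with apex $p$ form a forest of $\sigma_p+1$ binary trees. The roots are given by the pairs of consecutive irreducible vectors of $\operatorname{cone}(r_p,l_p)$. A non-leaf $(p;u,v)$ has children $(p;u,u+v)$ and $(p;u+v,v)$.*

*Proof.* The leaves subdivide the cone. A lattice vector strictly inside a wedge $(p;u,v)$ equals $\alpha u+\beta v$ with integers $\alpha,\beta\ge1$, so it is reducible. Hence every irreducible vector is an edge vector, and every wedge lies in a root.

Suppose that $(p;u',v')$ lies in $(p;u,v)$ and contains $u+v$ strictly inside. Then $u+v=\alpha u'+\beta v'$ with $\alpha,\beta\ge1$. Taking coordinate sums in the basis $u,v$ forces $(u',v')=(u,v)$. So if $(p;u,v)$ is not a leaf, then $u+v$ is an edge vector, and every smaller wedge inside $(p;u,v)$ lies in one of the two children. ∎

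**Chains.** The *owner* of a wedge is its smaller end. A non-leaf has one child with the same owner and one child, its *side child*, with a larger owner. So the wedges owned by a vertex $q$ form *chains*. Each chain starts at its *top*, which is a root or a side child, and descends to a leaf with middle vertex $q$.

Call a chain *left* if its wedges $(p;u,v)$ are owned by $p+u$, and *right* if they are owned by $p+v$. Going counterclockwise around $q$, the edge vectors change from positive to negative at the leaf of a left chain. They change from negative to positive at the leaf of a right chain. Thus an interior vertex owns exactly one chain of each kind, and a boundary vertex owns at most one chain.

Let $q$ be interior. Write its edge vectors counterclockwise as
$$r,\dots,l,\ -a,\dots,-b,$$
where $r,\dots,l$ and $a,\dots,b$ are positive. Then $[a,l]=[r,b]=1$, $[a,b]\ge0$ and $[r,l]\ge0$. The tops of the two chains of $q$ are
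$$(q-a;\ a,\ a+l^0)\qquad\text{and}\qquad(q-b;\ b+r^0,\ b),$$
where $l^0$ and $r^0$ are positive. If these chains contain $m$ and $n$ non-leaves respectively, then
$$l=l^0+ma,\qquad r=r^0+nb. \tag{1}$$

**Records.** We process the lattice points of $\Delta$ in increasing order. The *record* of $q$ consists of $r_q$, $l_q$ and the chains owned by $q$. The records together determine $T$.

A wedge is *open* if its owner is unprocessed and it is either a root with processed apex or a side child of a wedge with processed owner. By Lemma 1, the records so far determine the open wedges. When we reach $q$, the tops of its chains are open. Consequently:

> For interior $q$, the earlier records determine $a,b,l^0,r^0$. The record of $q$ is then determined by $(m,n)$.

Let $\delta_q$ be the change in the number of open wedges when $q$ is processed. We lose one for each chain of $q$. We gain one for each non-leaf owned by $q$, and we gain $\sigma_q+1$ roots. Hence $\delta_q\ge-2$ always, and
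$$\delta_q=m+n+\sigma_q-1\qquad\text{for interior }q. \tag{2}$$

We will use the following weighted counting principle, which is immediate by induction on the length.

**Lemma 2.** *Let $\mathcal X$ be a finite set of sequences of equal length, and give each nonempty prefix a weight $w\ge0$. Suppose that for every prefix of length $j-1$, the weights of its one-term extensions sum to at most $C_j$. Then*
$$\sum_{x\in\mathcal X}\ \prod_j w(x_1,\dots,x_j)\le\prod_jC_j .$$

## 3. The local inequality and Theorem B

Set
$$t=\tfrac5{12},\qquad M=2.456,\qquad\text{so that}\quad \Lambda=M/t .$$
At an interior vertex define
$$D=[a,b],\qquad U=[r,l],\qquad i=[l,b],\qquad k=[a,r].$$
Put $\eta_0=1$, $\eta_1=\frac89$, $\eta_j=\frac{10}{13}$ for $j\ge2$, and $\eta_{-j}=1/\eta_j$. Give the vertex the weight
$$\theta=\begin{cases}\eta_{i+k}&\text{if }(D,U)=(1,1),\\ 8/13&\text{if }(D,U)=(1,0),\\ 13/8&\text{if }(D,U)=(0,1),\\ 1&\text{otherwise.}\end{cases}$$
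The half-turn $T\mapsto-T$ replaces $(a,b,r,l)$ by $(r,l,a,b)$. It therefore exchanges $D$ and $U$ and negates $i$ and $k$. Hence
$$\theta_{-q}(-T)=\theta_q(T)^{-1}. \tag{3}$$

**Lemma 3.** *Let $a,b,l^0,r^0$ be positive lattice vectors with $[a,b]\ge0$ and $[a,l^0]=[r^0,b]=1$. Define $l,r$ by (1). Then*
$$\sum t^{\,m+n+\sigma(r,l)}\,\theta\ \le\ M,$$
*where the sum is over all $m,n\ge0$ with $[r,l]\ge0$.*

*Proof.* **Case $D=0$.** Here $a=b$, and $r^0,a,l^0$ are positive vectors in strict counterclockwise order. So $U=[r^0,l^0]+m+n\ge1+m+n$. The term with $m=n=0$ is at most $13/8$. All other terms have $\sigma\ge1$ and $\theta=1$. The sum is therefore at most
$$\tfrac{13}8+t\big((1-t)^{-2}-1\big)=\tfrac{13}8+\tfrac{475}{588}<2.44 .$$

**Preparation for $D\ge1$.** We have
$$Dl=ia+b,\qquad Dr=a+kb,\qquad DU=1-ik. \tag{4}$$
Also $i=i^0+mD$ and $k=k^0+nD$, where $i^0,k^0$ are the values at $m=n=0$. The vector $D(l^0+r^0)=(1+i^0)a+(1+k^0)b$ is positive, so $i^0$ and $k^0$ are not both negative. We assume $i^0\ge0$. The other case is identical, with the roles of $(a,l,i)$ and $(b,r,k)$ exchanged.

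We claim that if $i\ge1$, $j\ge0$ and $k+jD\le0$, then
$$\sigma(r,l)\ge j,\qquad\text{and}\qquad\sigma(r,l)\ge j+1\ \text{ if }\ [r+jb,l]\ge2. \tag{5}$$
Indeed, for $0\le j'\le j$ we have $[r,r+j'b]=j'\ge0$ and $[r+j'b,l]=\big(1-i(k+j'D)\big)/D>0$. So $r,r+b,\dots,r+jb$ lie in $\operatorname{cone}(r,l)$ and differ from $l$. The functional $[\,\cdot\,,b]$ is positive on the cone and equals 1 on these vectors, so they are irreducible. Together with $l$ they give $j+2$ irreducible vectors. If $[r+jb,l]\ge2$, there is another one between $r+jb$ and $l$. This proves (5).

**Case $D=1$.** By (4) and (5), the pairs $(i,k)$ that can occur, and upper bounds $w(i,k)$ for $t^\sigma\theta$, are
$$w(0,k)=\eta_k,\qquad w(i,0)=\eta_i,\qquad w(1,1)=\tfrac{8}{13t},\qquad w(i,-j)=t^j\quad(i,j\ge1).$$
Put $w=0$ for the other pairs with $i\ge0$. It suffices to show, for $i\ge0$, that
$$S(i,k):=\sum_{m,n\ge0}t^{m+n}\,w(i+m,k+n)\le M .$$
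Let $A=\sum_{j\ge1}t^{j-1}\eta_j=\frac89+\frac{50}{91}<1.4384$. Then
$$S(0,0)=1+2tA+\tfrac8{13}t<1+1.1987+0.2565<M .$$
Next, $S(1,0)=S(0,1)=A+\frac8{13}<M$ and $S(1,1)=\frac{96}{65}<M$. All other values with $i,k\ge0$ are at most $A$.

For $j\ge1$, separating the terms with $n=0$ gives $S(i,-j)=R+t\,S(i,1-j)$, where
$$R=\eta_{-j}+\frac{t^{j+1}}{1-t}\ \text{ if }i=0,\qquad R=\frac{t^j}{1-t}\ \text{ if }i\ge1 .$$
Thus
$$R\le\max\Big\{\tfrac98+\tfrac{25}{84},\ \ \tfrac{13}{10}+\tfrac{125}{1008},\ \ \tfrac57\Big\}<1.43<(1-t)M .$$
Induction on $j$ gives $S(i,-j)\le M$.

**Case $D\ge2$.** Here $\theta=1$. By (4), $i$ and $k$ are nonzero, so $i\ge1$. The only possible pair with $k>0$ is $(i,k)=(1,1)$, and it has $\sigma=-1$. If $k^0>0$, the sum is therefore at most $1/t=2.4$.

Otherwise, let $j\ge0$ be maximal with $k^0+jD<0$. For $n\le j$, (5) gives $\sigma\ge j-n$. If also $m\ge1$, then $i>D$, so $[r^0+jb,l]\ge(1+i)/D>1$, and (5) gives $\sigma\ge j-n+1$. The pair $(1,1)$ can occur only for $(m,n)=(0,j+1)$, and then it contributes $t^j$. Since $(j+1)t^j\le1$, the sum is at most
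$$(j+1)t^j\Big(1+\frac{t^2}{1-t}\Big)+t^j\le2+\tfrac{25}{84}<M .\qquad∎$$

**Proof of Theorem B.** Apply Lemma 2 to the sequences of records of all triangulations of $\Delta$. Use the weight $t^{\delta_q}\theta_q$ at interior points and $t^{\delta_q}$ at boundary points.

At an interior point the weights sum to at most $M/t=\Lambda$, by (2) and Lemma 3. The smallest and largest points each have only one possible record, of weight at most 1.

Any other boundary point $q$ owns one chain. One of $r_q,l_q$ points along $\partial\Delta$, and the other is determined by the leaf of that chain. So, given the earlier records, the record of $q$ is determined by the number $s$ of non-leaves in the chain. Since $\delta_q\ge s-1$, the weights sum to at most $1/(t(1-t))=144/35<\Lambda$.

No wedge is open at the start or at the end, so $\sum_q\delta_q=0$. With $\Theta(T)=\prod_q\theta_q$, we obtain $\sum_T\Theta(T)\le\Lambda^N$. Applying this to $-\Delta$ and using (3) gives $\sum_T\Theta(T)^{-1}\le\Lambda^N$. As $\Theta+\Theta^{-1}\ge2$, there are at most $\Lambda^N$ triangulations.

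Finally, $f(m,n)^{j^2}\le f(jm,jn)\le\Lambda^{(jm+1)(jn+1)}$. Letting $j\to\infty$ gives $f(m,n)\le\Lambda^{mn}$. ∎

## 4. The upper bound in Theorem A

We now avoid paying for boundary points, by omitting information that does not affect the skeleton.

**Proposition 4.** *Let $\Delta$ have $N$ lattice points, $g$ of them interior. Suppose that it lies in the strip $0\le y\le W+1$ and meets both boundary lines, where $W\ge2$. Then its triangulations have at most $\Lambda^gN^{O(W)}$ different skeletons, with an absolute implied constant.*

*Proof.* *Row $j$* is the set of lattice points of $\Delta$ at height $j$. Call the first and last point of each row *exceptional*, and call the other points of rows $1,\dots,W$ *ordinary*. Ordinary points are interior. If row $j$ has $g_j$ of them, then $\sum_jg_j\le g$.

**Step 1: cores.** The *core* of $T$ is the set of its triangles that meet the open band $1<y<W$. The rest of $\Delta$ consists of trapezoids of height one, possibly degenerating to triangles, each with one base on $y=0$ or $y=W+1$.

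The triangles in such a trapezoid form a path in the dual graph. Their edges on the outer base contribute no dual edge, and their edges on the inner base occur along the path in a fixed order. Retriangulating the trapezoid therefore changes the dual graph only by vertices of degree 2 and pendant paths. So the core determines the skeleton, and it suffices to count cores.

Choose one triangulation for each core. Let $\Theta$ now denote the product of $\theta_q$ over the ordinary points of rows $2,\dots,W-1$. It depends only on the core.

**Step 2: the bottom.** Call a wedge *flat* if its apex is in row 0 and both its ends are in row 1. A flat wedge has the form $(p;v+e,v)$ and is the top of a right chain.

A wedge owned by a point of row 0 has the form $(p;e,v)$ with $v$ of height one, and its side child, if any, is flat. A non-exceptional point $p$ of row 0 has $r_p=e$ and $l_p$ of height one, so its only root is owned by $p+e$. Therefore, after row 0 is processed, every open wedge is flat or is a root at an exceptional point of row 0.

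Now let $q$ be ordinary in row 1. Then $p=q-b$ lies in row 0, so $b=(x,1)$ for some $x\in\mathbb Z$. Since $q+e\in\Delta$ and $r_p$ points along $\partial\Delta$, the vector $b+e$ lies in $\operatorname{cone}(r_p,b)$.

We claim that $b+e$ is an edge vector at $p$. Otherwise it lies strictly inside a leaf at $p$. Comparing heights, and using that $b$ is an edge vector, shows that this leaf is $(p;e,b)$. But the leaf on that side of $pq$ is $(p;b+r,b)$, a contradiction.

Hence the right chain of $q$ has the flat top $(p;b+e,b)$, and $r^0=e$. In particular, the number $\omega$ of wedges open after row 0 satisfies
$$\omega\ge g_1. \tag{6}$$

**Step 3: the top.** Suppose that $\omega'$ wedges are open after row $W-1$. If both ends of a wedge lie in one row, then they are adjacent and the apex is one row below. So the open wedges are of two types.

* Type I has ends $q,q+e$ in row $W$.
* Type II has one end in row $W$ and one in row $W+1$.

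A type II wedge $(p;u,v)$ is a leaf, since $p+u+v$ has height at least $W+2$. For the same reason, the children of a type I wedge are leaves. If $\omega_I$ wedges have type I, there are thus at most $2^{\omega_I}$ possibilities for the descendants of all the open wedges.

Each open wedge is the top of a left or right chain of a point in row $W$. If a type I wedge has ends $q,q+e$, then no open wedge is the top of a left chain of $q+e$. Indeed, if the type I wedge is a leaf, such a chain has the unprocessed apex $q$. If it is not a leaf, the top of that chain is its side child. Counting pairs (point of row $W$, side) gives $\omega'+\omega_I\le2(g_W+2)$. Since $2\le1/t$ and $t^{-2}=5.76<\Lambda$, we get
$$2^{\omega_I}\,t^{-\omega'}\le\Lambda^{g_W+2}. \tag{7}$$

**Step 4: the code.** List the records of the exceptional points of row 0, and then those of all points in rows $1,\dots,W-1$. Make one omission: if $q$ is ordinary in row 1 and $r_q=e$, omit its right chain, which is a single flat leaf. End the list with one entry giving the descendants of the wedges that are still open.

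This code determines the core, since flat leaves and leaves owned by row 0 lie in $0\le y\le1$. By Step 2, the entries so far determine all non-flat open wedges while row 1 is processed. After row 1 they determine all open wedges.

We weight the entries as follows.

| Entry | Weight | Bound on the sum of weights |
|---|---|---|
| exceptional, row 0 | $1$ | $N^{O(1)}$ |
| exceptional, rows $1,\dots,W-1$ | $t^{\delta_q}$ | $N^{O(1)}$ |
| ordinary, row 1 | $t^{\delta_q+1}$ | $\Lambda$ |
| ordinary, rows $2,\dots,W-1$ | $t^{\delta_q}\theta_q$ | $\Lambda$ |
| last entry | $t^{-\omega'}$ | $\Lambda^{g_W+2}$ |

The first two bounds hold because $\delta_q\ge-2$ and a chain is determined by its top and its leaf. The fourth is Lemma 3, and the fifth is (7).

It remains to prove the third. The top of the left chain is not flat, so $a$ and $l^0$ are known. The entry is determined by $m$ together with one of the following:

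* the statement $r=e$, in which case $n=0$;
* a pair $(x,n)$ with $n\ge1$, in which case $r=e+n(x,1)$.

Its weight is $t^{m+n+\sigma(r,l)}$. Fix $m$, and hence $l=(l_1,l_2)$, where $l_2\ge1$. Put $x_0=\lceil l_1/l_2\rceil$. For $n\ge1$, the condition $[r,l]\ge0$ says that $x+1/n\ge l_1/l_2$, so $x\ge x_0-1$.

If $x\ge x_0$, then $r,(x,1),(x-1,1),\dots,(x_0,1)$ are distinct irreducible vectors, so $\sigma\ge x-x_0$. These choices contribute at most $t/(1-t)^2$ to $\sum t^{n+\sigma}$.

The remaining choices, $r=e$ and $x=x_0-1$, contribute at most 2:

* If $l_2=1$, there are just two of them, namely $r=e$ and $r=l$ with $n=1$. Each contributes 1.
* If $l_2\ge2$, then $r=e$ contributes at most $t$, and so does $r=l$, which needs $n\ge2$. The others contribute at most $t/(1-t)$ in total, and $2t+t/(1-t)<2$.

Summing over $m$ gives the third bound:
$$\frac1{1-t}\Big(2+\frac t{(1-t)^2}\Big)=\frac{1896}{343}<5.53<\Lambda .$$

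**Step 5: conclusion.** The $\delta_q$ over rows $1,\dots,W-1$ sum to $\omega'-\omega$. So the product of the weights of a code is $t^{g_1-\omega}\Theta$, which is at least $\Theta$ by (6). Lemma 2 gives
$$\sum_{\text{cores}}\Theta\le\Lambda^gN^{O(W)}.$$
A half-turn preserving the strip takes cores to cores and inverts $\Theta$. So the same bound holds for $\sum\Theta^{-1}$, and $\Theta+\Theta^{-1}\ge2$ completes the proof. ∎

To finish, we use three standard facts, all of which are also used in [3].

* A polygon of genus $g\ge1$ has at most $2g+7$ boundary lattice points [10]. So $N$ and the area are $O(g)$.
* The square of its lattice width is at most $8/3$ times its area [5].
* Up to affine lattice automorphisms, there are $e^{O(A^{1/3})}$ polygons of area at most $A$ [2].

We therefore need only consider $e^{O(g^{1/3})}$ polygons, each placed so that $W=O(\sqrt g)$. Those with $W=1$ have collinear interior lattice points and yield at most $2^{g-1}$ skeletons [3, §5]. Proposition 4 handles the others. This proves $\mathscr T(g)\le\Lambda^ge^{O(\sqrt g\log g)}$. Regularity was not used. ∎

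## 5. The lower bound in Theorem A

We use two results of Kaibel and Ziegler [7, Lemma 3.3 and Proposition 3.4].

* **(K1)** Given a triangulation of a rectangle of height one, every strictly convex function on the lattice points of one horizontal side extends to a lifting function.
* **(K2)** Every triangulation of a rectangle of height two is regular.

We also use a gluing principle. Suppose that two triangulated rectangles share a full side on the line $y=j$ and have lifting functions that agree there. Adding a large multiple of $\max(y-j,0)$ then gives a lifting function for their union.

Stacking strips of height one, as in [7], gives the base 4. To exceed it, we insert occasional strips of height two. They contain a pattern that can be recognised in the abstract graph.

### 5.1 Double strips

The *gadget* is the triangulation of $[0,2]^2$ with the following interior edges:

* the three sides of the triangle with vertices $(0,1),(1,0),(2,2)$;
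* the three segments joining these vertices to $(1,1)$;
* the segments from $(0,1)$ to $(1,2)$ and from $(1,0)$ to $(2,1)$.

Its centre $(1,1)$ has degree 3. Flipping its *long edge*, from $(1,0)$ to $(2,2)$, restores the line $y=1$.

A *double strip* of length $\ell$ is a triangulation of $[0,\ell]\times[0,2]$ formed by concatenating gadgets and triangulated rectangles in which the line $y=1$ is a union of edges. Let $d_\ell$ be the number of double strips of length $\ell$. Decomposing at the gadgets gives
$$\sum_\ell d_\ell z^\ell=\frac{P(z)}{1-z^2P(z)},\qquad P(z)=\sum_{j\ge0}\binom{2j}j^2z^j .$$
Since $\binom{2j}j^2\sim16^j/(\pi j)$, we have $P(z)\to\infty$ as $z\uparrow1/16$. The series therefore has a pole in $(0,1/16)$, and $d_L>16^L$ for some $L$. Concatenation gives $d_{\ell+\ell'}\ge d_\ell d_{\ell'}$. With $\mu=d_L^{1/L}>16$ and $c=1/d_L$, it follows that
$$d_\ell\ge c\,\mu^\ell\qquad\text{for all }\ell. \tag{8}$$
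Fix an integer $h$ so large that $\nu:=c^{2/(h+1)}\mu>16$.

### 5.2 Layers

A nondecreasing map $\phi$ from $\{0,\dots,n-1\}$ to itself determines a triangulation of $[0,n]\times[0,1]$, namely the one containing the triangles $(x,0),(x+1,0),(\phi(x),1)$. A *stack* is a sequence $\phi_1,\dots,\phi_h$ of such maps, viewed as a triangulation of $[0,n]\times[0,h]$. Let $E$ be the image of $\phi_h\circ\dots\circ\phi_1$.

A *layer* is a triangulation of $[0,n]\times[0,h+2]$ formed as follows. Take a stack, cut $[0,n]$ into intervals at the points of $E$, and place a double strip on top of the stack over each interval.

**Lemma 5.** *There is $\kappa>4$ such that, for all large $n$, there are at least $\kappa^{n(h+2)}$ layers.*

*Proof.* There are $\binom{2n-1}n^h\ge\big(4^n/(4n)\big)^h$ stacks. We use the correspondence between stacks and forests that is familiar from causal triangulations [4].

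Consider $n$ independent ordered Galton–Watson trees with offspring law $\Pr(j)=2^{-j-1}$. Regard $\phi_1,\dots,\phi_h$ as parent maps, with the roots in the top row. Stacks then correspond to the outcomes of the first $h$ generations in which every generation has size $n$. Each such outcome has probability $4^{-nh}$, and $|E|$ is the number of trees that reach generation $h$.

Iterating the offspring generating function $1/(2-s)$ shows that a tree reaches generation $h$ with probability $1/(h+1)$. By Chernoff's bound, at most $4^{nh}e^{-n/(3h+3)}$ stacks have $|E|>2n/(h+1)$. For large $n$, this is less than half of all stacks.

By (8), each remaining stack can be completed to a layer in at least $c^{|E|+1}\mu^n\ge c\,\nu^n$ ways. So there are at least $n^{-O(1)}(4^h\nu)^n$ layers. The lemma follows because $4^h\nu>4^{h+2}$. ∎

A *tower* is a triangulation of a rectangle obtained by placing layers of the same width on top of one another.

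**Lemma 6.** *Every tower is regular.*

*Proof.* By the gluing principle, it suffices to show that every strictly convex function $F_0$ on the bottom row of a layer extends to a lifting function of that layer.

The layer has some lifting function $F$: use (K2) on the top part of height two, and extend downward by (K1) and gluing. For small $\rho>0$, the function $F_0-\rho F$ is convex on the bottom row. So there it equals an affine function plus
$$\sum_{s=1}^{n-1}c_s\max(x-s,0),\qquad c_s\ge0 .$$

For each $s$, follow the edges $(s,0),(\phi_1(s),1),(\phi_2\phi_1(s),2),\dots$ to a point of $E\times\{h\}$. Then continue vertically to the top of the layer, along the side of a double strip. This path of edges is a graph $x=\gamma_s(y)$.

The function $\max(x-\gamma_s(y),0)$ is affine on every triangle. It is convex on each strip of the stack and on the top part of height two. Hence, for large $C$, the function
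$$\psi_s=\max(x-\gamma_s(y),0)+C\sum_{j=1}^h\max(y-j,0)$$
is convex on the layer and affine on every triangle. Then $\rho F+\sum_sc_s\psi_s$, plus an affine function, is a lifting function extending $F_0$. ∎

**Lemma 7.** *A tower is determined by its abstract simplicial complex together with the coordinates of its boundary vertices.*

*Proof.* We first check that the interior vertices of degree 3 are exactly the centres of gadgets. The vertex $(2,1)$ of a gadget, if interior, has three neighbours in that gadget and another to its right. Every other interior vertex that is not a centre has two horizontal neighbours, a neighbour above and a neighbour below.

Now recover the rows from the bottom up. Suppose that the bottom row of a strip has been identified as a path in the complex. The triangles above this path give the list of its upper neighbours from left to right. In a strip of a stack, this list is the next row.

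In the top part of a layer, the list is the next row with one extra vertex inserted immediately after each interior vertex of degree 3. The extra vertex is the upper end of that gadget's long edge. The lower end is the unique neighbour of the centre on the known path. So we can identify all the long edges and flip them. This leaves two strips of height one, whose rows are recovered as before. ∎

### 5.3 From towers to skeletons

Let $g$ be large. Put $u=\lceil\sqrt g\,\rceil+1$ and $v=\lceil g/(u-1)\rceil+1$. Then $(u-1)(v-1)-g$ lies between $0$ and $u-2$, so it equals $j+j'$ for some integers $0\le j,j'\le u/2$.

From $[0,u]\times[0,v]$, cut off the two corner triangles
$$(0,0),(2j,0),(0,2)\qquad\text{and}\qquad(0,v),(2j',v),(0,v-2).$$
The resulting polygon $\Delta$ has exactly $g$ interior lattice points. Their convex hull $Q$ contains $[1,u-1]\times[2,v-2]$. So $Q$ contains a lattice rectangle $R$ of width $u-2$ and area $g-O(\sqrt g)$ whose height is divisible by $h+2$. By Lemma 5, $R$ carries at least $\kappa^{g-O(\sqrt g)}$ towers.

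A regular triangulation of a polygon extends to a regular triangulation of any larger polygon. To see this, repeatedly add a lattice point that enlarges the convex hull by the least area. It is then the only new lattice point. Join it to the boundary edges it sees, and lift it sufficiently high.

Using Lemma 6, extend each tower in this way, first to a triangulation $K$ of $Q$ and then to $\Delta$. The resulting skeleton $G$ is tropically planar of genus $g$.

The triangles between $\partial Q$ and $\partial\Delta$ form an annulus, whose dual graph is a cycle with trees attached. Since $Q$ is convex, every triangle of the annulus with an edge on $\partial Q$ has its third vertex on $\partial\Delta$, and so lies on this cycle. Therefore $G$ is the dual graph of the simplicial sphere $\widehat K$ obtained by coning off the boundary of $K$.

Such a dual graph is 3-connected. By Whitney's theorem on the uniqueness of planar embeddings, $G$ determines $\widehat K$ up to isomorphism. Now specify the cone vertex of $\widehat K$ and the vertices corresponding to the $O(\sqrt g)$ boundary lattice points of $R$. There are at most $(g+1)^{O(\sqrt g)}$ ways to do so, and by Lemma 7 these data determine the tower. Consequently
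$$\mathscr T(g)\ \ge\ \kappa^{g}\,e^{-O(\sqrt g\log g)} .$$
Any $\varepsilon$ with $0<\varepsilon<\kappa-4$ now satisfies Theorem A. ∎

## References

1. E. E. Anclin, *An upper bound for the number of planar lattice triangulations*, J. Combin. Theory Ser. A 103 (2003), 383–386.
2. I. Bárány and A. M. Vershik, *On the number of convex lattice polytopes*, Geom. Funct. Anal. 2 (1992), 381–393.
3. D. Coles, N. Dutta, S. Jiang, R. Morrison and A. Scharf, *Tropically planar graphs*, arXiv:1908.04320.
4. B. Durhuus, T. Jonsson and J. F. Wheater, *On the spectral dimension of causal triangulations*, J. Stat. Phys. 139 (2010), 859–881.
5. L. Fejes Tóth and E. Makai Jr., *On the thinnest non-separable lattice of convex plates*, Studia Sci. Math. Hungar. 9 (1974), 191–193.
6. M. Joswig and A. K. Tewari, *Forbidden patterns in tropical plane curves*, arXiv:2002.02270.
7. V. Kaibel and G. M. Ziegler, *Counting lattice triangulations*, in Surveys in Combinatorics 2003, Cambridge Univ. Press, 277–307; arXiv:math/0211268.
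8. S. Yu. Orevkov, *Counting lattice triangulations: Fredholm equations in combinatorics*, Sb. Math. 213 (2022); arXiv:2201.12827.
9. S. Yu. Orevkov, *Asymptotics of the number of primitive lattice triangulations of rectangles of width 4 and 5*, arXiv:2412.17065.
10. P. R. Scott, *On convex lattice polygons*, Bull. Austral. Math. Soc. 15 (1976), 395–399.
11. E. Welzl, *The number of triangulations on planar point sets*, in Graph Drawing 2006, Lecture Notes in Comput. Sci. 4372 (2007), 1–4.
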